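# Parameterized Absolute Parallelism Geometry: Curvature, Exceptions and Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The parameterized connection of absolute parallelism geometry depends on a real number $b$. It was introduced in order to have torsion and curvature together, but its curvature has been asserted to be non-zero only in general. We prove non-vanishing statements that hold for every frame. On a closed space of dimension at most four, with a non-flat positive definite metric, the curvature cannot vanish identically if $1/2<b<2$ and $b\neq1$. Both bounds are attained, and the spaces attaining them are classified up to coverings. If the Riemann tensor has no zeros, the exceptional values are exactly $-1,\ 1/2,\ 1,\ 2$. An example shows that this hypothesis is needed. For space-times, a necessary and sufficient condition for vanishing at a point is obtained.

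## 1 Introduction

*A connection that is built in order to be curved should be proved to be curved.*

An absolute parallelism (AP) space is a smooth $n$-manifold $M$ with a global frame $\lambda_i$. The frame defines a metric $g$ in which it is orthonormal, and a flat connection in which it is parallel. To remove this flatness, Wanas [1], [2] proposed the parameterized connection

$$\nabla^{\alpha}{}_{\mu\nu}=\{^{\alpha}_{\mu\nu}\}+b\,\gamma^{\alpha}{}_{\mu\nu},\tag{1.1}$$

where $\gamma$ is the contortion and $b$ is a constant. The main geometric conclusion of [1] is that (1.1) has, in general, both torsion and a non-zero curvature $\hat B_b$. Later authors obtained identities for the curvatures of AP-spaces [3] and built field theories on (1.1), e.g. [4]. To our knowledge, the cases in which the conclusion fails have not been determined.

The closest classification is that of Cartan and Schouten [5] (see also [6]). It assumes totally skew torsion, and it contains the compact Lie groups, for which $\hat B_{-1}=0$. Flamencourt and Moroianu [7] studied a single flat metric connection defined by a symmetric endomorphism of a 3-manifold. For the Gauduchon line of Hermitian connections, the analogous flatness problem on compact manifolds was settled by Lafuente and Stanfield [8].

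No condition is placed on the torsion in the present work. Its main result is the following, where $R$ is the Riemann tensor of $g$.

**Theorem 1.** *Let $M$ be a closed connected AP-space of dimension $n\le4$, with a non-flat positive definite metric. Suppose that $\hat B_b\equiv0$ for some $b\neq\pm1$. Then $n\geq3$, the scalar curvature of $g$ is zero, and one of the following holds.*

*(a) $b=2$ or $b=1/2$, and $R$ has no zeros. Up to a constant orthogonal change of frame, the universal cover is $SU(2)$ with*

$$\lambda_i=S^{-1}E_i\qquad(i=1,2,3),\tag{1.2}$$

*or the product of this AP-space with a line. Here $SU(2)$ is the unit sphere, and $S$ is a left-invariant, symmetric, trace-free, invertible endomorphism field on it. The $E_i$ form an orthonormal frame of the unit sphere, left-invariant if $b=2$ and right-invariant if $b=1/2$.*

*(b) $b\notin[1/2,2]$, and $R$ vanishes at some point.*

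*Every frame (1.2) has $\hat B_b\equiv0$ for the indicated $b$. Case (b) also occurs, for $n=3$ and for $n=4$.*

The work is arranged in four stages. The first treats the pointwise problem, including space-times. The second reduces Theorem 1 to three dimensions. The third derives the bounds on $b$, and the fourth constructs the exceptional spaces.

## 2 The First Stage (Pointwise Conditions)

Let $\nabla$ be the Levi-Civita connection and $D$ the connection with $D\lambda_i=0$. Put $\omega=\nabla-D=-\gamma$. This is a 1-form with values in skew endomorphisms, and (1.1) is $\nabla^b=\nabla-b\omega$. We write

$$(\omega\wedge\omega)(X,Y)=[\omega_X,\omega_Y],\qquad (X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y.$$

The curvature of $\nabla^b$ is $R-b\,d^\nabla\omega+b^2\omega\wedge\omega$. Since it vanishes at $b=1$,

$$\hat B_b=(1-b)(R-b\,\omega\wedge\omega).\tag{2.1}$$

Thus, for $b\ne1$, the connections $D$ and $\nabla^b$ are both flat exactly when

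$$R=b\,\omega\wedge\omega,\qquad d^\nabla\omega=(1+b)\,\omega\wedge\omega.\tag{2.2}$$

We shall use the number

$$m=\frac{b+1}{b-1},\qquad\text{for which}\quad m^2-9=\frac{4(2b-1)(2-b)}{(b-1)^2}.\tag{2.3}$$

These formulae have three consequences.

1. At a point where $R\neq0$, the tensor $\hat B_b$ vanishes for at most one $b\neq1$, and never for $b=0$. If $n=2$ there is no such $b$, because $\omega\wedge\omega=0$.

2. If $b\neq0$ and $\hat B_b\not\equiv0$, then torsion and curvature are both non-zero on some open set. Indeed, on an open set without torsion we have $\omega=0$, so $\nabla^b=D$ is flat there.

3. For $n\geq3$, no value $b\neq0,\pm1$ can be excluded locally. On the simply connected cone $g=dr^2+m^2r^2g_{S^{n-1}}$, take $\omega_X=2X\wedge\partial_r/((1+b)r)$. The tensors $R$, $\omega\wedge\omega$ and $d^\nabla\omega$ vanish when one argument is radial. On $X,Y\perp\partial_r$ they equal $-4X\wedge Y/((1+b)r)^2$ multiplied by $b$, $1$ and $1+b$, respectively. So (2.2) holds.

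For a four-dimensional Lorentz metric, identify $\mathfrak{so}(1,3)$ with $(\mathbb C^3,\times)$ by taking self-dual parts. Then $R$ becomes a triple of complex 2-forms $\Omega^i$.

**Theorem 2.** *Fix a space-time metric, a point $p$, and $b\neq0,1$. Some orthonormal tetrad near $p$ has $\hat B_b(p)=0$ if and only if the $\Omega^i$ span $\Lambda^2W$ for a subspace $W\subset T_p^*M\otimes\mathbb C$ with $\dim W\le3$. For an Einstein metric, this holds if and only if the metric is Ricci-flat and of Petrov type N or O at $p$.*

*Proof.* The value $\omega(p)$ can be prescribed freely by choosing the first derivatives of the tetrad. By (2.1), we must solve $\Omega^1=b\,\omega^2\wedge\omega^3$ and its cyclic permutations. If there is a solution, take $W$ to be the span of the $\omega^i$.

Conversely, if $\dim W=3$, a solution exists because every invertible complex $3\times3$ matrix is a cofactor matrix. If $\dim W=2$, it exists because every vector of $\mathbb C^3$ is a cross product. If $\dim W\le1$, take $\omega(p)=0$.

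For an Einstein metric, $\Omega^i=\Psi_{ij}\Sigma^j$, where the $\Sigma^j$ are a basis of self-dual forms with $\Sigma^i\wedge\Sigma^j$ a non-zero multiple of $\delta^{ij}$. The matrix $\Psi$ is symmetric. Its trace is a non-zero multiple of the scalar curvature, and its trace-free part is the Petrov matrix [9]. The condition on the span gives $\Omega^i\wedge\Omega^j=0$, that is, $\Psi^2=0$. This means zero scalar curvature and type N or O. Conversely, if $\Psi^2=0$, then $\Psi$ has rank at most one. The $\Omega^i$ are then multiples of one 2-form of square zero, which is decomposable. ∎

## 3 The Second Stage (Reduction to Three Dimensions)

In this section and the next, the hypotheses of Theorem 1 are in force. Then $b\neq0,\pm1$ and $n\geq3$. If $n=3$, we replace $M$ by $M\times S^1$, so we may take $n=4$.

The skew endomorphisms split into two parallel commuting ideals $\Lambda^\pm$. On each, the bracket is a constant multiple of the cross product. Write $\omega=a_++a_-$, and let $\mathcal R_\pm$ be the $\Lambda^\pm$-parts of the curvature operator $\mathcal R$. Then (2.2) reads

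$$\mathcal R_\pm(X\wedge Y)=b[a_\pm X,a_\pm Y],\qquad d^\nabla a_\pm(X,Y)=(1+b)[a_\pm X,a_\pm Y].\tag{3.1}$$

**Lemma 1.** *Every totally geodesic surface in $M$ is flat.*

*Proof.* Let $X,Y$ be an orthonormal frame of the surface, and let $\eta=X\wedge Y$. The parts $\eta_\pm$ are parallel along the surface. Hence $\mathcal R_\pm\eta$ commutes with $\eta_\pm$ and is a multiple of it.

Suppose that one of these multiples, say the first, is non-zero on an open piece. By (3.1), $a_+X$ and $a_+Y$ are orthogonal to $\eta_+$. So the 1-form $\langle a_+,\eta_+\rangle$ vanishes on that piece. But its exterior derivative on $(X,Y)$ is $(1+b)\langle[a_+X,a_+Y],\eta_+\rangle\neq0$. ∎

The algebraic symmetries of the Riemann tensor give (cf. [10])

$$\mathcal R=\begin{pmatrix}P&G^*\\G&Q\end{pmatrix},\qquad P=P^*,\quad Q=Q^*,\quad \operatorname{tr}P=\operatorname{tr}Q=\tfrac14\operatorname{scal}.$$

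At a given point choose unit vectors $T_\pm\in\ker a_\pm$. The space $\Lambda^2T_\pm^\perp$ is the graph of an isometry $O_\pm:\Lambda^+\to\Lambda^-$. Since $\mathcal R_\pm(T_\pm\wedge X)=0$, symmetry of $\mathcal R$ gives $\mathcal R(\Lambda^\pm)\subset\Lambda^2T_\pm^\perp$. Therefore

$$G=O_+P=QO_-.\tag{3.2}$$

So $P,Q,\mathcal R_+,\mathcal R_-$ have the same rank. By (3.1), this rank is $3$, $1$ or $0$ according as $a_\pm$ has rank $3$, $2$ or at most $1$. Hence the set where $R\neq0$ is $M_2\cup M_3$, where $M_r$ is the set on which both $a_\pm$ have rank $r$. The set $M_3$ is open.

On $M_2$ we have $P=c\,\sigma\otimes\sigma$, with $c\neq0$ and $|\sigma|=1$. By (3.2) and the equality of traces, $\mathcal R=c\,\eta\otimes\eta$ with $\eta=\sigma+O_+\sigma$. Consequently

$$\ker a_+=\ker a_-=\ker\eta,\qquad \operatorname{scal}\neq0\qquad\text{on }M_2.\tag{3.3}$$

**Lemma 2.** *The kernels of $a_+$ and $a_-$ also coincide on $M_3$.*

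*Proof.* Otherwise $T_+$ and $T_-$ span a plane field $\Pi$ on an open set. Put $\mathcal H=\Pi^\perp$, and let $\eta$ be a unit bivector of $\mathcal H$. We show that $\mathcal H$ is tangent to non-flat totally geodesic surfaces.

*The algebraic step.* The graphs of $O_\pm$ meet in $\mathbb R\eta$. So $O=O_+^{-1}O_-$ is a non-trivial rotation about $\eta_+$, through an angle $\vartheta$. Put $Q'=O_+^{-1}QO_+$. Then (3.2) and the symmetry of $P$ give

$$P=Q'O=O^{-1}Q'.$$

It follows that $\eta_+$ is an eigenvector of $P$ and $Q'$, with the same eigenvalue $c\ne0$. On $\eta_+^\perp$ their traces are equal, and they also satisfy $\operatorname{tr}P=\cos\vartheta\operatorname{tr}Q'$. Both traces are therefore zero. Thus $P$ and $Q$ anticommute with $\operatorname{ad}\eta$ on the planes $\eta_\pm^\perp\subset\Lambda^\pm$. Moreover,

$$\mathcal R\eta_\pm=c\eta,\qquad\mathcal R\eta=2c\eta.\tag{3.4}$$

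By (3.1) and (3.4), $a_\pm\mathcal H=\eta_\pm^\perp$, and $\langle[a_\pm X,a_\pm U],\eta_\pm\rangle=0$ for $X\in\mathcal H$, $U\in\Pi$. Hence

$$a_\pm U=\xi_\pm(U)\eta_\pm,\qquad \xi_\pm(T_\pm)=0,\quad\xi_\pm(T_\mp)\neq0,$$

for linear forms $\xi_\pm$ on $\Pi$.

Extend all products complex bilinearly, and choose a unit field $Z\in\mathcal H\otimes\mathbb C$ with $\eta Z=iZ$. For $0\neq U\in\Pi$ orthogonal to $T_+$, the bivector $Z\wedge U$ lies in the graph of $O_+$. So (3.1) and (3.2) give

$$b\,\xi_+(U)[a_+Z,\eta]=2P(Z\wedge U)_+.$$

Now $Z\wedge U$ is an eigenvector of $\operatorname{ad}\eta$ with eigenvalue $i$. Therefore $a_+Z$ is a non-zero eigenvector with eigenvalue $-i$, and in particular it is null. The same argument applies to $a_-Z$. It follows that there are functions $\rho_\pm>0$ with

$$\langle a_\pm Y,a_\pm Z\rangle=\rho_\pm\,g(Y,Z)\quad\text{for all }Y.$$

*The differential step.* Evaluate the second equation of (3.1) on $(U,Z)$, for any section $U$ of $\Pi$, and pair it with $a_\pm Z$. The right side gives zero, and so does the term $\nabla_U(a_\pm Z)$. Since $g([U,Z],Z)=g(U,\nabla_ZZ)$, what remains is

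$$\xi_\pm(U)\langle\nabla_Z\eta_\pm,a_\pm Z\rangle+\rho_\pm\,g(U,\nabla_ZZ)=0.\tag{3.5}$$

Taking $U=T_\pm$ shows that $\nabla_ZZ$ has no $\Pi$-component. Taking $U=T_\mp$ then gives $\langle\nabla_Z\eta_\pm,a_\pm Z\rangle=0$.

The bivector $\eta$ is a constant multiple of $Z\wedge\bar Z$. Hence $\nabla_Z\eta$ is the same multiple of $Z\wedge V$, where $V$ is the $\Pi$-component of $\nabla_Z\bar Z$. Each $(Z\wedge V)_\pm$ lies in the $i$-eigenspace of $\operatorname{ad}\eta$, which is spanned by $\overline{a_\pm Z}$. Being orthogonal to $a_\pm Z$, it is zero. So $V=0$.

With the conjugate equations, this shows that $\nabla_XY\in\mathcal H$ for all sections $X,Y$ of $\mathcal H$. The integral surfaces are totally geodesic, with curvature $2c\neq0$ by (3.4). This contradicts Lemma 1. ∎

On $M_2\cup M_3$ the space $\mathcal N=\ker\omega$ is therefore the nullity space of $R$. Compactness enters in the next lemma. The use of finite volume to make the tensor $C$ below nilpotent is known from the study of nullity foliations (cf. [11]).

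**Lemma 3.** *If $M_r$ is open, where $r=2$ or $3$, then $\mathcal N$ is parallel on $M_r$.*

*Proof.* For sections $T,T'$ of $\mathcal N$, the second Bianchi identity gives $R(X,Y)\nabla_TT'=0$. So $\mathcal N$ has totally geodesic leaves.

Take a geodesic in a leaf, with unit tangent $T$, and use parallel frames along it. For $X\perp\mathcal N$, let $CX$ be the $\mathcal N^\perp$-part of $\nabla_XT$. This does not depend on the extension of $T$ as a section of $\mathcal N$. The equations $R(T,X)T=0$ and $d^\nabla\omega(T,X)=0$ give, on $\mathcal N^\perp$,

$$C'+C^2=0,\qquad\omega'+\omega\circ C=0.$$

Let $J'=CJ$ with $J(0)=I$. Then $J$ is invertible and $J''=0$, so

$$J(t)=I+tC(0),\qquad\omega(t)\circ J(t)=\omega(0).\tag{3.6}$$

By (3.6), the rank of $a_\pm$ cannot drop at a finite limit point of the geodesic. By semicontinuity it cannot rise. Hence the geodesic stays in $M_r$ for all $t$.

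The geodesic flow is thus complete on the unit sphere bundle of $\mathcal N$, which has finite volume. It preserves the Liouville measure of each leaf, and it acts on the transverse directions by $J(t)$. Its Jacobian is therefore the positive polynomial $\det J(t)$, whose integral over the bundle is independent of $t$. By Fatou's lemma this polynomial is constant in $t$ almost everywhere, and by continuity everywhere.

So $C(0)$ is nilpotent, and $J(t)^{-1}=I-tC(0)+t^2C(0)^2$. Since $\omega$ is bounded and $\omega(0)$ is injective on $\mathcal N^\perp$, (3.6) shows that $J(t)^{-1}$ is bounded. Hence $C(0)=0$. ∎

Locally, $M_3$ is now a Riemannian product $N^3\times I$, where the interval has parallel unit tangent $T$. Also $\omega_T=0$ and $\nabla_T\omega=0$.

The maps $Y\mapsto(Y\times\cdot)_\pm$ are parallel Lie algebra isomorphisms from $(TN,\times)$ onto $\Lambda^\pm$. They turn $a_\pm$ into invertible endomorphisms $A_\pm$ of $TN$. By (3.1), both satisfy

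$$R(X,Y)Z=b\,(AX\times AY)\times Z,\qquad(\nabla_XA)Y-(\nabla_YA)X=(1+b)\,AX\times AY.\tag{3.7}$$

The first equation shows that $A_+$ and $A_-$ have the same cofactor matrix, so $A_-=\pm A_+$. The second excludes the minus sign, because $b\neq-1$. Thus $\omega_X=AX\times\cdot$ for a single $A$, and $DT=0$.

The pair symmetry of $R$ makes $\operatorname{cof}A$, and hence $A$, symmetric. Evaluate the second equation of (3.7) on $(e_1,e_2)$ from an oriented orthonormal frame, pair it with $e_3$, and sum cyclically. The left side cancels. Therefore

$$\operatorname{tr}\operatorname{cof}A=0,\qquad\operatorname{scal}=-2b\operatorname{tr}\operatorname{cof}A=0\qquad\text{on }M_3.\tag{3.8}$$

By (3.3) and (3.8), $M_2=\{\operatorname{scal}\neq0\}$, which is open. By Lemma 3 it is locally the product of a non-flat surface and a plane. By Lemma 1 it is empty.

We have proved that **the scalar curvature vanishes on $M$, and $M_3=\{R\ne0\}$.** In particular, $M_3$ is not empty.

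## 4 The Third Stage (Bounds on the Parameter)

We first turn (3.7) into a linear equation. On $N$ put

$$L=\tfrac12(b-1)A,\qquad S=L^{-1},\qquad h=g(L\cdot,L\cdot).$$

The endomorphism $S$ is symmetric for $h$, and it is trace-free by (3.8).

Let $\bar\nabla=\nabla^{(1+b)/2}$. By (3.7), $d^{\bar\nabla}L=0$. So $\nabla^h=L^{-1}\bar\nabla L$ is the Levi-Civita connection of $h$. By (2.1), the curvature of $\bar\nabla$ is $-(LX\times LY)\times\cdot$. Hence **$h$ has constant curvature $1$**.

In the rest of this section all operations refer to $h$, with $X\times_hY=L^{-1}(LX\times_gLY)$. Define

$$D^t_X=\nabla^h_X+t\,X\times\cdot\,.\tag{4.1}$$

This connection has curvature $(1-t^2)R^h$. Conjugation by $L$ takes $\nabla$, $D$ and $\nabla^b$ to $D^m$, $D^1$ and $D^{-1}$, respectively.

Every symmetric trace-free endomorphism in three dimensions satisfies

$$SX\times Y+X\times SY=-S(X\times Y).\tag{4.2}$$

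The vanishing of the torsion of $\nabla$ is the equation $d^{D^m}S=0$. By (4.2), in an orthonormal frame it reads

$$S_{jk;i}-S_{ik;j}=m\,\epsilon_{ijl}S_{lk}.\tag{4.3}$$

Its contractions are $S_{ij;i}=0$ and $\epsilon_{jil}S_{lk;i}=mS_{jk}$. Commuting derivatives in curvature $1$ then gives $\nabla^h_i\nabla^h_jS_{ik}=3S_{jk}$. So the divergence of (4.3) is

$$\Delta S=(3-m^2)S,\qquad\Delta=\nabla^h_i\nabla^h_i.\tag{4.4}$$

The next lemma is the central step. It is modelled on the superharmonicity of the logarithm of the Hessian determinant of a harmonic function, found in the work of Lewy [12] and Gleason and Wolff [13]. What is needed here is that the curl term in (4.3) contributes only a constant.

**Lemma 4.** *For $u=\log|\det S|$, we have $\Delta u\le9-m^2$.*

*Proof.* At a given point let $S=\operatorname{diag}(s_1,s_2,s_3)$ and $\mu_i=1/s_i$. In this proof all sums are written explicitly. By (4.4),

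$$\Delta u=9-3m^2-\sum_{i,j,k}\mu_i\mu_j\,(S_{ij;k})^2.\tag{4.5}$$

Consider first the terms with three distinct indices. Put $x_1=S_{23;1}$, $x_2=S_{31;2}$ and $x_3=S_{12;3}$. Equation (4.3) gives $x_2-x_3=ms_1$ and its cyclic permutations. Hence

$$m\sum_is_ix_i^2=-(x_1-x_2)(x_2-x_3)(x_3-x_1)=-m^3s_1s_2s_3.$$

As $m\neq0$, these terms contribute $2\sum_i s_ix_i^2/(s_1s_2s_3)=-2m^2$ to the sum in (4.5).

For the other terms, fix $k$ and let $i,j$ be the remaining indices. Put $p=S_{ii;k}$ and $q=S_{jj;k}$. Equation (4.3) gives $S_{ik;i}=p$ and $S_{jk;j}=q$, while $S_{kk;k}=-p-q$. These components contribute

$$(\mu_i^2+2\mu_i\mu_k)p^2+(\mu_j^2+2\mu_j\mu_k)q^2+\mu_k^2(p+q)^2.$$

Since $\operatorname{tr}S=0$, we have $(\mu_i+\mu_k)(\mu_j+\mu_k)=\mu_k^2$. The last expression is therefore the square of $y_k=(\mu_i+\mu_k)p+(\mu_j+\mu_k)q$. All 27 terms have now been counted, and

$$\Delta u=9-m^2-y_1^2-y_2^2-y_3^2.\tag{4.6}$$

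This proves the lemma. ∎

**The upper bound on $m^2$.** On $M_3$, the function $\delta=|\det A|$ is a constant multiple of $|\Lambda^3a_+|$. It therefore extends continuously to $M$, with value zero outside $M_3$, and it has a positive maximum. At a maximum point $u=\text{const}-\log\delta$ has a minimum. Lemma 4 gives

$$m^2\le9.\tag{4.7}$$

By (2.3), this excludes $1/2<b<2$.

If $m^2=9$, then $u$ is superharmonic on each local slice $N$ and constant along $T$. By the strong minimum principle, the set where $\delta$ is maximal is open. It is also closed, so $M=M_3$.

**The lower bound on $m^2$.** Suppose now that $M=M_3$. By the de Rham theorem, the universal cover is a product $\tilde N\times\mathbb R$. The metric $h$ is complete, since $L^{-1}$ is bounded. So $(\tilde N,h)$ is the unit sphere $S^3$.

Put $K_X=[X\times\cdot\,,S]$, so that $D^tS=\nabla^hS+tK$. From (4.2), and from the diagonal form of $S$,

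$$K_XY-K_YX=-3S(X\times Y),\qquad h(K_XX,X)=0,\qquad|K|^2=6|S|^2.\tag{4.8}$$

The first identity and (4.3) show that $D^{m/3}S$ is a totally symmetric 3-tensor. The second shows that $K$ is orthogonal to all such tensors. Thus

$$|\nabla^hS|^2=|D^{m/3}S|^2+\tfrac23m^2|S|^2.$$

Integrating and using (4.4), we get

$$\int_{S^3}|D^{m/3}S|^2=\frac{m^2-9}{3}\int_{S^3}|S|^2.\tag{4.9}$$

With (4.7), this gives $m=\pm3$ and $D^{m/3}S=0$. So $R$ has no zeros if and only if $b\in\{1/2,2\}$. This is the alternative in Theorem 1.

The connections $D^{\pm1}$ are the two flat connections of $SU(2)$. Choose the group structure so that the $D^{m/3}$-parallel fields are left-invariant. Then $S$ is left-invariant. The $D$-parallel fields are spanned by $T$ and the $S^{-1}E_i$, where $D^1E_i=0$. The $E_i$ are left-invariant for $m=3$, that is $b=2$, and right-invariant for $m=-3$, that is $b=1/2$. This is (1.2).

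If the original dimension was three, $T$ is tangent to the added circle, and $\tilde N$ is the universal cover of the original space. Only the existence statements of Theorem 1 remain to be proved.

## 5 The Fourth Stage (The Exceptional Spaces)

It suffices to work in dimension three, since products with flat tori give all higher dimensions.

**Spaces with $b=2$, $1/2$ and $-1$.** Take $S$ and $E_i$ as in (1.2), and orient $S^3$ so that $D^1E_i=0$. Then $D^{m/3}S=0$, and (4.8) gives (4.3). So the metric $g=h(S\cdot,S\cdot)$ has Levi-Civita connection $S^{-1}D^mS$, whose curvature has no zeros. Also $D=S^{-1}D^1S$. Since $m+b(1-m)=-1$, the connection $\nabla^b=S^{-1}D^{-1}S$ is flat.

The algebraic fact behind these examples is (4.2), known in Lie theory as the existence of antiderivations of $\mathfrak{sl}_2$ (cf. [14]). The frame $E_i$ itself is the Cartan–Schouten example, with $b=-1$.

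**A space of type (b).** We replace the constant matrix $S$ by the derivative of a branched harmonic vector field. The idea of controlling branch points by tetrahedral symmetry is due to Taubes and Wu [15].

Let $\Sigma$ be the unit sphere, with metric $g_0$. Consider the degree three map $\nu:\Sigma\to S^2\subset\mathbb R^3$ of [16], given in stereographic coordinates by

$$\nu(z)=\frac{\sqrt3\,i z^2-1}{z^3-\sqrt3\,i z}.\tag{5.1}$$

It commutes with $z\mapsto-z$, $z\mapsto1/z$ and $z\mapsto(1+iz)/(1-iz)$, which generate the tetrahedral rotation group $\Gamma$. Its branch points are the four simple roots of $z^4+2\sqrt3\,iz^2+1$. They form one orbit, with stabilizers of order three.

Write $\nu^*g_0=\varrho g_0$. Let $\kappa$ be the first positive eigenvalue of

$$-\Delta_0v=\kappa\varrho v,\tag{5.2}$$

and let $\mathcal V$ be its eigenspace. By symmetry, the three coordinate functions of $\Sigma$ have zero $\varrho$-mean. Using them as test functions, as in [17], gives $\kappa\le8\pi/12\pi=2/3$. So $\kappa=k(k+1)$ with $0<k<1/2$.

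*Step 1: the eigenfunctions.* We use Cheng's argument [18]. By Courant's theorem, a non-zero $v\in\mathcal V$ has exactly two nodal domains. At a point where $v=dv=0$, at least four sectors of alternating sign would meet. Joining two positive sectors inside $\{v>0\}$ would give a Jordan curve separating two negative ones, which is impossible. Hence $v\mapsto(v(z),dv(z))$ is injective for each $z$. In particular $\dim\mathcal V\le3$, and $\{v>0\}$ is a disc.

The Klein four-group in $\Gamma$ cannot fix $v$, since finite groups of holomorphic automorphisms of a disc are cyclic. Every real irreducible representation of $\Gamma$, except the standard one on $\mathbb R^3$, is trivial on this subgroup. So $\mathcal V$ is the standard representation.

We obtain a smooth equivariant map $F:\Sigma\to\mathbb R^3$ whose components solve (5.2), such that

$$F(z)\ \text{ and }\ dF(T_z\Sigma)\ \text{ span }\mathbb R^3\quad\text{for every }z.\tag{5.3}$$

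*Step 2: divergence and curl.* Away from the branch points, use $x=r\nu(z)$ as local coordinates on $\mathbb R_+\times\Sigma$, and extend $F$ as $r^kF(z)$. This extension is harmonic. Let $v$ be $\operatorname{div}F$ or a component of $\operatorname{curl}F$. It is harmonic and homogeneous of degree $k-1$, so on $r=1$

$$\Delta_0v=k(1-k)\varrho v.\tag{5.4}$$

We claim that $v$ is bounded near each branch point. Choose axes so that $\nu=e_3$ at that point, and put

$$y=x^1+ix^2,\qquad\zeta=y/(r+x^3),\qquad\Phi=F^1+iF^2.$$

There is a conformal coordinate $w$ on $\Sigma$ with $\zeta=w^2$. The stabilizer acts by $w\mapsto\varepsilon w$, where $\varepsilon=e^{2\pi i/3}$. Equivariance gives $\Phi(\varepsilon w)=\varepsilon^2\Phi(w)$ and $F^3(\varepsilon w)=F^3(w)$. Hence

$$\Phi(0)=0,\qquad\partial_w\Phi(0)=0,\qquad dF^3(0)=0.\tag{5.5}$$

Thus $\partial_\zeta\Phi$ and $\partial_\zeta F^3$ are bounded, while $\partial_{\bar\zeta}\Phi=O(|w|^{-1})$. Both $\partial_y\bar\zeta$ and $\partial_3\bar\zeta$ are $O(|w|^2)$. So $\partial_y\Phi$, $\partial_3\Phi$ and the gradient of $F^3$ are bounded. The divergence and the curl involve only these derivatives, which proves the claim.

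The singularities of (5.4) are therefore removable. Multiplying by $v$ and integrating gives $v=0$, since $k(1-k)>0$. So, off the branch points, the matrix $H=(\partial_jF^i)|_{r=1}$ is symmetric and trace-free. It satisfies $H\nu=kF$ and $H\,d\nu=dF$, and it is invertible by (5.3).

*Step 3: the frame.* Consider the closed connected circle bundle

$$M=\{(z,f)\in\Sigma\times SO(3):fe_3=\nu(z)\}.$$

Define an $\mathbb R^3$-valued 1-form $\beta$ by $df\,f^{-1}=\beta\times\cdot$, and put $\psi=\langle\beta,\nu\rangle$. Then

$$d\beta(X,Y)=\beta X\times\beta Y,\qquad d\nu=\beta\times\nu,\qquad\beta=\psi\nu+\nu\times d\nu.$$

Define the smooth $\mathbb R^3$-valued 1-form

$$\theta=k\psi F-kF\times d\nu-\nu\times dF.\tag{5.6}$$

Off the four branch fibres, $\beta$ is a coframe and (4.2) gives $\theta=H\beta$. On these fibres $d\nu=0$. There (5.3) and (5.5) show that $F$ is a non-zero multiple of $\nu$, and that $dF$ maps onto $\nu^\perp$. So $\theta$ is a coframe everywhere. Let $\lambda_i$ be the dual frame.

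To find its connection, work off the branch fibres, and put $\xi=\beta X$ and $\chi=\beta Y$. The Hessian $H'$ of $F^i$ is symmetric and trace-free, and $H'\nu=(k-1)\operatorname{grad}F^i$. By (4.2),

$$\langle H'\chi,\xi\times\nu\rangle-\langle H'\xi,\chi\times\nu\rangle=\langle H'\nu,\xi\times\chi\rangle=(k-1)\big(H(\xi\times\chi)\big)^i.$$

The left side is $(dH\wedge\beta)^i(X,Y)$. Adding $H\,d\beta$, and using (4.2) again, we get

$$d\theta(X,Y)=kH(\xi\times\chi)=-k(\xi\times\theta Y-\chi\times\theta X).$$

By Cartan's first structure equation, $\omega=k\,\beta\times\cdot$ in this frame. By continuity this holds on all of $M$. Hence

$$R(X,Y)=k(k+1)(\xi\times\chi)\times\cdot\;=\;(1+1/k)\,[\omega_X,\omega_Y].\tag{5.7}$$

By (2.1), $\hat B_b\equiv0$ for

$$b=b_*:=1+1/k>3.$$

The Riemann tensor vanishes exactly on the four branch fibres, where $\beta$ has rank one. This completes the proof of Theorem 1. ∎

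In this example $\nabla^{b_*}=d-df\,f^{-1}$ has a global parallel orthonormal frame, given by the columns of $f$. Taking it as the AP-frame replaces $\omega$ by $b_*\omega$. This gives a second example, with $b=1/b_*\in(0,1/3)$.

## 6 Concluding Remarks

1. On every closed non-flat positive definite AP-space with $n\le4$, and for every $b\neq1$ in $(1/2,2)$, the connection (1.1) has torsion and curvature simultaneously on a non-empty open set. No larger interval around $1$ has this property. The lower end, $b=1/2$, is the coefficient of the middle path equation of [1].

2. Among such spaces with nowhere vanishing Riemann tensor, $\hat B_b\equiv0$ is possible if and only if $b\in\{-1,1/2,1,2\}$. The frame (5.6) shows that the condition on the Riemann tensor cannot be dropped. The cones of Section 2 show that closedness cannot be dropped.

3. By Theorem 2, in the Schwarzschild, Kerr and de Sitter space-times, $\hat B_b$ is non-zero at every point, for every tetrad and every $b\neq1$.

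4. We have not determined all the values of $b$ in case (b), nor whether Theorem 1 has a counterpart for $n\geq5$. The physical interpretation of the path equations of [1] is not examined here.

Table 1 collects the results for closed spaces.

**Table 1: Closed Non-Flat Positive Definite AP-Spaces, $n=3,4$**

| Parameter | Can $\hat B_b$ vanish identically? | Spaces |
|---|---|---|
| $b=1$ | Always | All |
| $b=0$ | No | None |
| $1/2<b<2$, $b\neq1$ | No | None |
| $b=1/2$ or $2$ | Yes | Exactly those covered by (1.2), or by its product with a line |
| $b=-1$ | Yes | For example, the Cartan–Schouten sphere |
| Any other $b$ | Only if $\operatorname{scal}\equiv0$ and $R$ has zeros | Examples at $b_*$ and $1/b_*$ |
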